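\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\Def[1]{\textbf{#1}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\Zono{\mathcal{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\be{\mathsf{e}}
\newcommand\Lrt{L_{\mathrm{rt}}}
\newcommand\Lwt{L_{\mathrm{wt}}}
\newcommand\vol{\operatorname{vol}}
\newcommand\spn{\operatorname{span}}
\newcommand\conv{\operatorname{conv}}
\newcommand\pr{\operatorname{pr}}
\newcommand\cyc{\operatorname{cyc}}
\newcommand\SCS{\operatorname{SCS}}
\newcommand\SSCS{\operatorname{SSCS}}

\begin{document}

\title{The Equivariant Arithmetic of Coxeter Permutahedra}
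\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The symmetries of a polytope permute the lattice points of its dilates, and equivariant Ehrhart theory asks for the characters of these actions. We compute them for the Coxeter permutahedra, as a sum over parabolic subsystems for every Weyl group and in closed form for the classical ones. The generating functions involve a multivariate Lambert function, and at the identity element they reduce to those of Ardila, Beck, and McWhirter. As applications, we prove Stockmeyer's conjectures on self-complementary score sequences and determine which dilates of Coxeter permutahedra have an effective equivariant $H^*$-series.
\end{abstract}

\section{Introduction}

\subsection{Measuring symmetric polytopes}

Counting lattice points tells us how large a polytope is, but it ignores the polytope's symmetry. To see the symmetry as well, one can ask how many lattice points each element of the symmetry group leaves in place. These numbers form the character of a permutation representation. Its value at the identity is the total number of points, and its average is the number of orbits. Stapledon \cite{Sta11} developed this idea into \emph{equivariant Ehrhart theory}.

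Take the octagon with vertices $(\pm\frac12,\pm\frac32)$ and $(\pm\frac32,\pm\frac12)$. For odd $t$, its $t$th dilate has $7t^2+2t$ lattice points. A diagonal reflection fixes $2t+1$ of them, a reflection in a coordinate axis fixes $3t$, and a nontrivial rotation fixes one.

A natural test case is the \Def{permutahedron} $\Pi_n$, the convex hull of the permutations of $(1,\dots,n)$. Stanley \cite{Sta91} found its Ehrhart polynomial, and Ardila, Schindler, and Vindas-Mel\'endez \cite{AScV} found the volumes of its fixed subpolytopes. The full character is given by the next theorem. For positive integers $\ell_1,\dots,\ell_m$ and $B\subseteq[m]:=\{1,\dots,m\}$, we write
\[
\ell_B:=\sum_{i\in B}\ell_i,\qquad g_B:=\gcd(\ell_i: i\in B).
\]

\begin{theorem}[Ardila--Supina--Vindas-Mel\'endez \cite{ASV}]\label{th:ASV}
A permutation with cycle lengths $\ell_1,\dots,\ell_m$ fixes
\[
\sum_\pi\ \prod_{B\in\pi} g_B\,\ell_B^{|B|-2}\,t^{|B|-1}
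\]
lattice points of $t\Pi_n$. The sum is over the set partitions $\pi$ of $[m]$ such that $t(g_B-1)\ell_B/g_B$ is even for every block $B$.
\end{theorem}

\subsection{Our results: measuring Coxeter permutahedra equivariantly}

Every root system $\Phi$ has a standard Coxeter permutahedron $\Pi(\Phi)$, on which its Weyl group acts. Ardila, Beck, and McWhirter \cite[Theorems 4.3, 5.2, 5.3]{ABM} counted the lattice points of $t\Pi(\Phi)$ in the classical types. Their theorems concern the identity element in types $A,B,C,D$, while Theorem \ref{th:ASV} concerns all elements in type $A$. We treat all elements in all four types.

It is convenient to work with a larger family. For integers $s\ge0$ and $t\ge1$, let
\[
\Pi_n(s,t):=\conv\left\{\text{signed permutations of }\left(\tfrac s2,\ \tfrac s2+t,\ \dots,\ \tfrac s2+(n-1)t\right)\right\}.
\]
The choices $s=t$, $s=2t$, and $s=0$ give $t\Pi(B_n)$, $t\Pi(C_n)$, and $t\Pi(D_n)$.

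Our main results are Theorems \ref{th:classical} and \ref{th:gf}. The first is a closed formula for the number of points of $\ZZ^n$, or of $(\ZZ+\frac12)^n$, that lie in $\Pi_n(s,t)$ and are fixed by a given signed permutation. The second collects these characters in one generating function, which turns out to be the square root of its type $A$ counterpart times an explicit factor. Setting all variables but one to zero recovers the six generating functions of \cite{ABM}. Theorem \ref{th:uniform} is a less explicit formula that holds for every Weyl group, including the exceptional ones, and for every lattice between the root and weight lattices.

We give two applications, both of which use group elements other than the identity.
\begin{itemize}
\item Theorem \ref{th:orbits} counts the orbits of lattice points, exactly and asymptotically. Stockmeyer \cite{Sto} conjectured that there are $\Theta(2^N/N^{3/4})$ self-complementary tournament score sequences of length $N$, and likewise for the strong ones. Corollary \ref{cor:scores} proves both statements and finds the constants.
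\item Theorem \ref{th:effective} decides, for every irreducible root system, every such lattice, and every dilation factor, whether the equivariant $H^*$-series is effective. In particular, Stapledon's effectiveness conjecture holds for all these polytopes, although it is false in general \cite{Cla,EKS}. For the root lattice of type $A$, and for polygons, see \cite{ASV,Sta23}.
\end{itemize}

Our approach builds on two known ideas: realizing a fixed polytope as a zonotope by averaging \cite{AScV,ASV}, which was extended to graphic zonotopes in \cite{EKS}, and counting with signed graphs \cite{ABM,ACH,Zas}. Related non-equivariant results appear in \cite{DP,dVY}.

\section{Preliminaries}

\subsection{Equivariant Ehrhart theory}\label{sec:ehrhart}

Let a finite group $G$ act linearly on a real vector space $V$, preserving a lattice $L$ of full rank, a coset $\gamma+L$, and a polytope $P$. We write $P^g$ for the set of points of $P$ fixed by $g\in G$. The character of $G$ on $tP\cap(t\gamma+L)$ is $g\mapsto|tP^g\cap(t\gamma+L)|$. Let $\pr:V\to V^g$ be the average of the powers of $g$. Since $P$ is convex,
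\begin{equation}\label{eq:average}
P^g=\pr(P).
\end{equation}

Suppose that $P$ is full-dimensional, with vertices in $\gamma+L$. Its \Def{equivariant $H^*$-series} is
\[
H^*(z)(g):=(1-z)\det(1-zg)\sum_{t\ge0}\left|tP^g\cap(t\gamma+L)\right|z^t.
\]
It is \Def{effective} if each coefficient is the character of a representation. A polynomial $f=\sum\lambda_\mu x^\mu$, with $\mu\in P\cap(\gamma+L)$, is \Def{invariant} if $\lambda_\mu$ is constant on $G$-orbits. It is \Def{nondegenerate} if, for every nonempty face $F$ of $P$, the polynomial $\sum_{\mu\in F}\lambda_\mu x^\mu$ and its differential have no common zero on the complex torus.

\begin{proposition}[Stapledon {\cite[Theorem 1.1]{Sta23}}]\label{prop:stapledon}
If there is an invariant nondegenerate polynomial, then $H^*(z)$ is effective. If $H^*(z)$ is effective, then it is a polynomial.
\end{proposition}

The original effectiveness conjecture \cite[Conjecture 12.1]{Sta11} asserted both converses.

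\subsection{Zonotopes}

For a finite multiset $U\subset L$, let $\Zono(U):=\sum_{u\in U}[0,u]$. Volumes are relative: a polytope parallel to a subspace $E$ of the same dimension is measured against the lattice $L\cap E$, and a point has volume $1$. For a linearly independent set $I$ we abbreviate $\vol(I):=\vol\Zono(I)$.

\begin{proposition}[Ardila--Beck--McWhirter {\cite[Proposition 3.1]{ABM}}]\label{prop:zonotope}
If $v$ is a rational vector and $\Lambda$ is a rational translate of $L$, then
\[
|(v+\Zono(U))\cap\Lambda|=\sum_I\vol(I),
\]
summing over the linearly independent $I\subseteq U$ such that $v+\spn(I)$ meets $\Lambda$.
\end{proposition}

By Shephard's decomposition \cite{She}, the volumes of the independent sets with a given span $E$ add up to $\vol\Zono(U\cap E)$.

\subsection{Lie combinatorics}

Let $\Phi$ be a reduced crystallographic root system spanning a Euclidean space $V$, with Weyl group $W$, positive roots $\Phi^+$, simple roots $\Delta$, and $\rho:=\frac12\sum_{\alpha\in\Phi^+}\alpha$. Its \Def{standard Coxeter permutahedron} is
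\[
\Pi(\Phi):=\sum_{\alpha\in\Phi^+}\left[-\tfrac\alpha2,\tfrac\alpha2\right]=\conv(W\rho).
\]
Let $L$ be a lattice between the root lattice $\Lrt$ and the weight lattice $\Lwt$. Both $L$ and $t\rho+L$ are $W$-stable. Counting the points of $t\Pi(\Phi)$ in $t\rho+L$ amounts to counting the points of $L$ in the $t$th dilate of the \Def{integral Coxeter permutahedron} $\Zono(\Phi^+)$.

A \Def{parabolic subsystem} $\Psi$ is the intersection of $\Phi$ with a subspace, and $W_\Psi$ is its Weyl group. For $J\subseteq\Delta$ we write $\Phi_J$, $W_J$, $\rho_J$ for the data of $\Phi\cap\spn(J)$. The pointwise stabilizer of a subspace is generated by the reflections it contains \cite[\S1.12]{Hum}. Hence $w\in W_\Psi$ if and only if $\spn(\Psi)\supseteq(V^w)^\perp$, and $(V^w)^\perp$ is always spanned by roots.

\section{Fixed polytopes and their Ehrhart theory}

We start with a formula that does not depend on the type of $\Phi$.

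\begin{theorem}\label{th:uniform}
Let $w\in W$, let $v$ be a vertex of $\Pi(\Phi)^w$, and let $\gamma\in\{0,\rho\}$. Then
\[
\left|t\Pi(\Phi)^w\cap(t\gamma+L)\right|=\sum_{\Psi}\chi_\Psi(t)\,\vol\left(\Pi(\Psi)^w\right)t^{\dim\Pi(\Psi)^w}.
\]
The sum is over the parabolic subsystems $\Psi$ with $w\in W_\Psi$, and $\chi_\Psi(t)$ is $1$ if $tv+\spn(\Psi)^w$ meets $t\gamma+L$ and $0$ otherwise. Furthermore:
\begin{enumerate}
\item $\chi_\Psi(t)$ depends only on the parity of $t$, and it equals $1$ for even $t$.
\item Let $\gamma=\rho$ and $J\subseteq K\subseteq\Delta$, and let $w$ be the product of the simple reflections in $J$. Then $\chi_{\Phi_K}(1)=1$ if and only if some $\mu\in L\cap\spn(K)$ satisfies $\langle\mu,\alpha^\vee\rangle=1$ for all $\alpha\in J$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X:=V^w$, and choose $\xi\in X$ orthogonal to no root outside $X^\perp$. The set $\{\alpha\in\Phi:\langle\alpha,\xi\rangle>0\}$ is $w$-stable, and it contains one root from each pair $\pm\alpha\notin X^\perp$. For each $w$-orbit $O$ in this set, let $u_O:=\sum_{\alpha\in O}\alpha\in\Lrt$. Each $\alpha\in O$ has $\pr(\alpha)=u_O/|O|$, so \eqref{eq:average} gives
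\[
\Pi(\Phi)^w=\sum_O\left[-\tfrac12u_O,\tfrac12u_O\right].
\]
Thus $v=\frac12\sum_O\pm u_O$, and $\Pi(\Phi)^w$ is a translate of $v+\Zono(U)$ by a vector of $\Lrt$, where $U$ is the multiset of the $u_O$.

If $E$ is spanned by a subset of $U$, then $\pr^{-1}(E)=E\oplus X^\perp$ is spanned by roots. These roots form a parabolic subsystem $\Psi$ with $w\in W_\Psi$. Conversely, each such $\Psi$ arises in this way from $E=\pr(\spn\Psi)=\spn(\Psi)^w$. Since $u_O\in E$ exactly when $O\subseteq\Psi$, the zonotope $\Zono(U\cap E)$ is a translate of $\pr(\Pi(\Psi))=\Pi(\Psi)^w$. The formula follows from Proposition \ref{prop:zonotope} by grouping independent sets according to their span.

Part 1 holds because $2v$ and $2\gamma$ lie in $\Lrt$. In part 2 we have $X=J^\perp$, and we may take $v=\rho-\rho_J$. Then $v+\spn(K)^w=(\rho+\spn K)\cap X$. The points of $\rho+L$ in this space are the $\rho-\mu$ with $\mu$ as in the statement.
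\end{proof}

\begin{example}
The theorem adds to \cite{ABM} even for $w=1$. Take $L=\Lrt$ and $\gamma=0$, and write $\rho=\sum\rho_i\alpha_i$. The only exceptional type with $\rho\notin\Lrt$ is $E_7$, where $(2\rho_i)=(34,49,66,96,75,52,27)$ in Bourbaki's numbering. So $\chi_\Psi(1)=1$ exactly when $\Psi$ is conjugate to some $\Phi_K$ with $K\supseteq\{\alpha_2,\alpha_5,\alpha_7\}$. These subsystems are as follows.
\[
\begin{array}{|l|r|r||l|r|r|}\hline
\text{type}&\text{number}&\text{volume}&\text{type}&\text{number}&\text{volume}\\\hline
3A_1&315&1&A_5&336&1296\\
4A_1&3780&1&A_3+A_2+A_1&5040&48\\
A_3+A_1&1260&16&A_5+A_1&1008&1296\\
A_2+3A_1&5040&3&D_5+A_1&378&7872\\
A_3+2A_1&7560&16&D_6&63&235340\\
D_4+A_1&945&318&E_7&1&248454360\\\hline
\end{array}
\]
The class sizes are tabulated in \cite[Appendix C]{OT}. The volumes (see also \cite{DP}) come from coning over the facets, which gives
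$|\Delta|\vol\Pi(\Phi)=\sum_i\rho_i\,[W:W_{\Delta-\alpha_i}]\vol\Pi(\Phi_{\Delta-\alpha_i})$.
Hence, for odd $t$,
\[
|t\Pi(E_7)\cap\Lrt|=315t^3+23940t^4+872046t^5+19350324t^6+248454360t^7.
\]
\end{example}

\section{Classical root systems, weighted signed graphs and characters}

In this section and the next we fix integers $s\ge0$ and $t\ge1$, and $\varepsilon,\delta\in\{0,1\}$ with $\delta\equiv s+\varepsilon\pmod2$. For a permutation $\sigma$ and a signed permutation $w$ of $[n]$, define
\begin{align*}
a(\sigma)&:=\left|\conv\{\text{permutations of }(0,t,\dots,(n-1)t)\}^\sigma\cap(\ZZ+\tfrac\delta2)^n\right|,\\
b(w)&:=\left|\Pi_n(s,t)^w\cap(\ZZ+\tfrac\varepsilon2)^n\right|.
\end{align*}
These cover all the polytopes of \cite{ABM}, measured as there against $\ZZ^n$. The integral Coxeter permutahedra correspond to $\delta=0$. The standard ones correspond to $\delta\equiv t(n-1)$ in type $A_{n-1}$, and to $\varepsilon=0$ in types $B_n$, $C_n$, $D_n$.

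\subsection{Weighted signed graphs as a model for fixed polytopes}

A cycle of $w$ is \Def{positive} or \Def{negative} according to the product of its signs. Let the positive cycles have supports $C_1,\dots,C_m$ and lengths $\ell_1,\dots,\ell_m$, and let $r$ be the total length of the negative cycles.

A vector fixed by $w$ vanishes on the negative cycles, so $b(w)=0$ if $\varepsilon=1$ and $r>0$. \emph{We assume for the rest of this section that $\varepsilon r=0$.} After conjugating $w$, we may suppose that all signs in its positive cycles are $+$. The fixed space then has the basis $f_i:=\sum_{j\in C_i}\be_j$, and the fixed points of $(\ZZ+\frac\varepsilon2)^n$ are the $\sum x_if_i$ with all $x_i\in\ZZ+\frac\varepsilon2$.

\begin{proposition}\label{prop:fixed}
We have $\Pi_n(s,t)^w=v+\Zono(U)$, where $U$ consists of the vectors
\[
t(\ell_jf_i\mp\ell_if_j)\quad(i<j)\qquad\text{and}\qquad h_if_i,\quad h_i:=s+t(2r+\ell_i-1),
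\]
and $v=\sum v_if_i$ satisfies $v_i-\frac\varepsilon2\equiv\frac12\left(t(\ell_i-1)+\delta\right)\pmod1$.
\end{proposition}

\begin{proof}
The polytope $\Pi_n(s,t)$ is the sum of the centered segments given by the vectors $t(\be_j\mp\be_k)$ for $j<k$, and $s\be_j$. The map $\pr$ sends $\be_j$ to $f_i/\ell_i$ if $j\in C_i$, and to $0$ if $j$ is in a negative cycle. We apply \eqref{eq:average} and combine parallel segments.

The $\ell_i\ell_j$ segments of each sign joining $C_i$ to $C_j$ give $t(\ell_jf_i\mp\ell_if_j)$. The segments within $C_i$ give $t(\ell_i-1)f_i$, those joining $C_i$ to the negative cycles give $2trf_i$, and the coordinate segments give $sf_i$. Finally $v=-\frac12\sum_{u\in U}u$, so $v_i=-\frac12h_i-t\sum_{j>i}\ell_j$.
\end{proof}

Following \cite{ABM,Zas}, we draw a subset of $U$ as a \Def{signed graph} on $[m]$. The vector $t(\ell_jf_i-\ell_if_j)$ is a positive edge $ij$, the vector $t(\ell_jf_i+\ell_if_j)$ is a negative edge $ij$, and $h_if_i$ is a halfedge at $i$. Besides signed trees, we need two kinds of connected graphs.
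\begin{itemize}
\item A \Def{halfedge-tree} is a signed tree together with one halfedge.
\item A \Def{pseudotree} has no halfedges and exactly one cycle, possibly of length $2$, and this cycle has an odd number of negative edges.
\end{itemize}
We regard $\ell_i$ as the weight of the vertex $i$. For a graph $G$ on $B\subseteq[m]$ we set
\[
\omega(G):=t^{\#\text{edges}}\prod_{i\in B}\ell_i^{\deg(i)-1},
\]
where halfedges count neither as edges nor towards degrees.

\begin{proposition}\label{prop:volumes}
A subset of $U$ not containing a zero vector is linearly independent if and only if each component $G$ of its graph is a signed tree, a halfedge-tree, or a pseudotree. Its volume is the product, over the components, of
\[
\begin{cases}
g_B\,\omega(G)&\text{for a signed tree on }B,\\
h_i\ell_i\,\omega(G)&\text{for a halfedge-tree with its halfedge at }i,\\
2\,\omega(G)&\text{for a pseudotree.}
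\end{cases}
\]
\end{proposition}

A zero vector in $U$ is a halfedge with $h_i=0$. The product above vanishes for graphs that use it, so we need not exclude them from our sums.

\begin{proof}
In the basis $u_i:=f_i/\ell_i$, the vectors of $U$ are $t\ell_i\ell_j(u_i\mp u_j)$ and $h_i\ell_iu_i$. These are rescaled positive roots of $B_m$. For the roots themselves the independent sets are as stated, a halfedge-tree has determinant $\pm1$, and a pseudotree has determinant $\pm2$; see \cite{Zas} or \cite[Proposition 4.1]{ABM}. Rescaling and returning to the basis $f_i$ gives the last two volumes. Different components use different coordinates, so their volumes multiply.

A signed tree on $B$ spans a hyperplane $\sum_{j\in B}\eta_j\ell_jx_j=0$ of $\RR^B$, for suitable signs $\eta_j$. The vector $f_i$ has lattice distance $\ell_i/g_B$ from this hyperplane. By the halfedge computation, adjoining $f_i$ to the tree gives volume $\ell_i\,\omega(G)$. The tree therefore has volume $g_B\,\omega(G)$.
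\end{proof}

\subsection{Equivariant Ehrhart functions of classical type}

Call a nonempty set $B\subseteq[m]$ \Def{admissible} if $\left(t(g_B-1)+\delta\right)\ell_B/g_B$ is even.

\begin{proposition}\label{prop:planes}
For an independent set $I\subseteq U$, the space $v+\spn(I)$ meets $(\ZZ+\frac\varepsilon2)^n$ if and only if the vertex set of every tree component of $I$ is admissible.
\end{proposition}

\begin{proof}
We may work one component at a time. A halfedge-tree or pseudotree on $B$ spans $\RR^B$ and imposes no condition. For a signed tree on $B$, Proposition \ref{prop:fixed} shows that we need an integer solution of
\[
\sum_{i\in B}\eta_i\ell_iz_i=\frac12\sum_{i\in B}\eta_i\ell_i\left(t(\ell_i-1)+\delta\right).
\]
Write $\ell_i=g_Bk_i$. A solution exists if and only if $\sum k_i\left(t(g_Bk_i-1)+\delta\right)$ is even. Since $k_i^2\equiv k_i\pmod 2$, this says that $B$ is admissible.
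\end{proof}

For $Z\subseteq[m]$, let $\nu(Z)$ be the total volume of the signed graphs on $Z$ whose components are halfedge-trees and pseudotrees. We evaluate it by converting these graphs into functions. Put $\kappa:=s+t(2r-1)$ and $c_k:=\prod_{j=0}^{k-1}(2j-1)$, so that $c_0,c_1,c_2,\ldots=1,-1,-1,-3,-15,\dots$

\begin{proposition}\label{prop:nu}
Let $x_0:=\kappa$ and $x_j:=2t\ell_j$ for $j\in Z$. Then
\[
\nu(Z)=\sum_{\psi:Z\to Z\cup\{0\}}2^{-\cyc(\psi)}\prod_{i\in Z}x_{\psi(i)}
=\sum_{K\subseteq Z}c_{|K|}\,(\kappa+2t\ell_Z)^{|Z\setminus K|}\prod_{i\in K}t\ell_i,
\]
where $\cyc(\psi)$ is the number of cycles of $\psi$, including fixed points.
\end{proposition}

\begin{proof}
Draw an arrow $i\to\psi(i)$ whenever $\psi(i)\neq0$. It suffices to check the first equality on one connected component, with vertex set $B$. There are three cases.

\smallskip\noindent(i) \textbf{Rooted trees.} Let $G$ be a tree with root $i$. Directing it towards $i$ gives two functions, with $\psi(i)=0$ and $\psi(i)=i$. Together they contribute
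\[
(\kappa+t\ell_i)\prod_{j\ne i}2t\ell_{\psi(j)}=2^{|B|-1}h_i\ell_i\,\omega(G).
\]
This is the total volume of the $2^{|B|-1}$ signings of $G$, with a halfedge at $i$.

\smallskip\noindent(ii) \textbf{A cycle of length $2$.} A tree with one edge doubled gives one function, which contributes $2^{|B|-1}\omega(G)$. It also gives $2^{|B|-2}$ pseudotrees, each of volume $2\omega(G)$.

\smallskip\noindent(iii) \textbf{A longer cycle.} A connected graph with one cycle, of length at least $3$, gives two functions, which together contribute $2^{|B|}\omega(G)$. It also gives $2^{|B|-1}$ pseudotrees, each of volume $2\omega(G)$.

\smallskip
For the second equality, expand $2^{-\cyc(\psi)}=(1-\frac12)^{\cyc(\psi)}$ by marking some of the cycles, each with a factor $-\frac12$. Let $K$ be the union of the marked cycles and $k=|K|$. Then $\psi$ is an arbitrary permutation on $K$ and an arbitrary function on $Z\setminus K$. The values on $Z\setminus K$ contribute $(\kappa+2t\ell_Z)^{|Z\setminus K|}$. The permutations of $K$ contribute $\prod_{i\in K}2t\ell_i$ times
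\[
\sum_{\sigma\in S_k}\left(-\tfrac12\right)^{\cyc(\sigma)}=\prod_{j=0}^{k-1}\left(j-\tfrac12\right)=\frac{c_k}{2^k}.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:classical}
Let $\tau(B):=g_B\,\ell_B^{|B|-2}\,t^{|B|-1}$ if $B$ is admissible, and $\tau(B):=0$ otherwise. Write $\pi\vdash Y$ when $\pi$ is a set partition of $Y$.
\begin{enumerate}
\item If $\sigma$ has cycle lengths $\ell_1,\dots,\ell_m$, then
\[
a(\sigma)=\sum_{\pi\vdash[m]}\ \prod_{B\in\pi}\tau(B).
\]
\item If $w$ has positive cycles of lengths $\ell_1,\dots,\ell_m$ and negative cycles of total length $r$, with $\varepsilon r=0$, then
\[
b(w)=\sum_{Z\subseteq[m]}\nu(Z)\sum_{\pi\vdash[m]\setminus Z}\ \prod_{B\in\pi}2^{|B|-1}\tau(B),
\]
where
\[
\nu(Z)=\sum_{K\subseteq Z}c_{|K|}\,\bigl(s+t(2r+2\ell_Z-1)\bigr)^{|Z\setminus K|}\prod_{i\in K}t\ell_i.
\]
\end{enumerate}
\end{theorem}

The case $\delta=0$ of part 1 is Theorem \ref{th:ASV}.

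\begin{proof}
The weighted form of Cayley's formula \cite[\S5.3]{EC2} states that
\begin{equation}\label{eq:cayley}
\sum_{\text{trees }G\text{ on }B}\omega(G)=t^{|B|-1}\ell_B^{|B|-2}.
\end{equation}
For part 2, apply Proposition \ref{prop:zonotope} to the zonotope of Proposition \ref{prop:fixed}. Group the independent sets by the vertex sets $B$ of their tree components, and let $Z$ be the set of remaining vertices. By Propositions \ref{prop:volumes} and \ref{prop:planes} and by \eqref{eq:cayley}, the signed trees on $B$ contribute $2^{|B|-1}\tau(B)$. Proposition \ref{prop:nu} gives the contribution of $Z$.

In part 1, the same projection shows that the fixed polytope is $v+\Zono(U)$, where $U$ now consists of the positive edges only and $v_i=\frac t2(\ell_i-1)+t\sum_{j<i}\ell_j$. The congruence of Proposition \ref{prop:fixed} holds for $v_i-\frac\delta2$. The argument is then the same, with unsigned trees as the only components.
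\end{proof}

Table \ref{table:rank3} lists the characters for $n=3$. Its first row agrees with the tables of \cite{ABM}.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|l|l|l|}\hline
positive cycles&$t\Pi(B_3)$&$t\Pi(C_3)$&$t\Pi(D_3)$\\\hline
$1,1,1$&$87t^3+6t^2+E(33t^2+9t+1)$&$172t^3+66t^2+12t+1$&$32t^3+18t^2+6t+1$\\
$2,1$&$16t^2+t+E(4t+1)$&$26t^2+5t+E(2t+1)$&$8t^2+3t+E$\\
$3$&$3t+E$&$4t+1$&$2t+1$\\
$1,1$&$23t^2+2t+E(6t+1)$&$34t^2+10t+1$&$14t^2+6t+1$\\
$2$&$4t+1$&$5t+E$&$3t+E$\\
$1$&$5t+E$&$6t+1$&$4t+1$\\
none&$1$&$1$&$1$\\\hline
\end{tabular}
\caption{The number of points of $\ZZ^3$ fixed by a signed permutation. The factor $E$ is $1$ for even $t$ and $0$ for odd $t$.}\label{table:rank3}
\end{table}

\section{Explicit formulas: the cycle index series}

Let $p_\ell$ and $q_\ell$ be variables of degree $\ell$, for $\ell\ge1$. The \Def{multivariate Lambert function} $y=y(p)$ is the unique power series without constant term such that
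\[
y=t\sum_{\ell\ge1}\frac{p_\ell}{\ell}\,e^{\ell y}.
\]
If $p_1=x$ and all other variables vanish, then $y=-\mathbf W(-tx)$, where $\mathbf W$ is the usual Lambert function. For $t=1$, the series $e^y$ is familiar as the generating function of the parking function representations \cite{Hai}. We also set
\[
\theta:=t\sum_{\ell\ge1}p_\ell\,e^{\ell y},\qquad
T(p):=\sum_{\ell\ge1}\frac{p_\ell}{\ell^2}\,e^{\ell y}-\frac{y^2}{2t}.
\]
For $d\ge1$, let $p^{(d)}_\ell:=(-1)^{(t(d-1)+\delta)\ell/d}\,p_\ell$ if $d\mid\ell$, and $p^{(d)}_\ell:=0$ otherwise. With $\varphi$ denoting Euler's function, define
\[
T_\delta:=\sum_{d\ge1}\varphi(d)\,T\bigl(p^{(d)}\bigr),\qquad\text{keeping only the terms of even degree if }\delta=1.
\]

\subsection{Weighted tree enumeration}

If $f$ assigns a number to each sequence $(\ell_1,\dots,\ell_m)$ of positive integers, independently of its order, we write
\[
\langle f\rangle:=\sum_m\frac1{m!}\sum_{\ell_1,\dots,\ell_m}f(\ell_1,\dots,\ell_m)\prod_{i=1}^m\frac{p_{\ell_i}}{\ell_i}.
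\]
This is an exponential generating function for labeled structures with weighted vertices, so the product and exponential formulas \cite[\S5.1]{EC2} apply to it.

\begin{proposition}\label{prop:trees}
The following identities hold, where $m\ge1$ in the first two and $m\ge0$ in the third.
\begin{enumerate}
\item $\bigl\langle t^{m-1}\ell_{[m]}^{\,m-2}\bigr\rangle=T(p)$.
\item $\langle\tau([m])\rangle=T_\delta$.
\item $\langle2^{-m}\nu([m])\rangle=e^{\kappa y/(2t)}\big/\sqrt{1-\theta}$ for each fixed $r$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Give a rooted tree $G$ the weight $\ell_{\text{root}}\,\omega(G)$. This is the product of $t\ell_{\text{parent}(j)}$ over the vertices $j$ other than the root. Let $R_\ell$ be the generating function for rooted trees whose root has weight $\ell$, and let $R:=\sum R_\ell$. Removing the root shows that $R_\ell=\frac{p_\ell}\ell e^{t\ell R}$. Therefore $tR=y$ and $R_\ell=\frac{p_\ell}\ell e^{\ell y}$.

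Now weight trees by $\omega$. Trees with a marked vertex have generating function $\sum R_\ell/\ell$, and trees with a marked edge have generating function $tR^2/2$. A tree has one more vertex than it has edges, so the difference $T(p)$ counts each tree once. Apply \eqref{eq:cayley}.

\smallskip
2. Let $n=\ell_{[m]}$ and $g=g_{[m]}$, and put $N_d:=(t(d-1)+\delta)n/d$ for $d\mid g$. The set $[m]$ is admissible when $N_g$ is even. If $\delta n$ is odd then so is $N_g$, and $\tau([m])=0$. If $\delta n$ is even, then by part 1 we must show that
\[
\sum_{d\mid g}\varphi(d)(-1)^{N_d}=\frac g2\left(1+(-1)^{N_g}\right).
\]
For odd $g$, every $N_d$ is even and both sides equal $g$. For even $g$, the divisors $d$ of $g/2$ have $N_d$ even, and the other divisors of $g$ have $N_d\equiv N_g\pmod2$. The values $\varphi(d)$ add up to $g/2$ on each of these two classes.

\smallskip
3. We use the sum over functions in Proposition \ref{prop:nu}. After division by $2^m$, the value $0$ has weight $\kappa/2$ and the value $j$ has weight $t\ell_j$. A connected component is either a rooted tree whose root maps to $0$, or a directed cycle of $k\ge1$ rooted trees. Since $\sum t\ell R_\ell=\theta$, the generating function for components is
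\[
\frac\kappa2R+\frac12\sum_{k\ge1}\frac{\theta^k}k=\frac{\kappa y}{2t}-\frac12\log(1-\theta).
\]
Exponentiating gives the result.
\end{proof}

\subsection{Generating functions of the characters}

Let $p_\sigma$ be the product of the $p_\ell$ over the cycle lengths $\ell$ of $\sigma$. For a signed permutation $w$, define $p_w$ in the same way from its positive cycles, and $q_w$ from its negative cycles. The characters $a$ and $b$, for all $n$, are encoded in the series
\[
\cA:=\sum_{n\ge0}\frac1{n!}\sum_{\sigma}a(\sigma)\,p_\sigma,\qquad
\cB:=\sum_{n\ge0}\frac1{2^nn!}\sum_{w}b(w)\,p_wq_w,
\]
where the inner sums run over the permutations and the signed permutations of $[n]$.

\begin{theorem}\label{th:gf}
We have $\cA=\exp(T_\delta)$ and
\[
\cB=\exp\left(\frac{s-t}{2t}\,y+\frac{1-\varepsilon}2\sum_{\ell\ge1}\frac{q_\ell}\ell\,e^{\ell y}\right)\sqrt{\frac{\cA}{1-\theta}}\,.
\]
\end{theorem}

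\begin{proof}
The formula for the sizes of conjugacy classes of $S_n$ says that $\cA=\langle a\rangle$. Theorem \ref{th:classical}.1, Proposition \ref{prop:trees}.2, and the exponential formula then give $\cA=\exp(T_\delta)$.

A signed permutation with $i_\ell$ positive and $j_\ell$ negative cycles of length $\ell$ has a centralizer of order $\prod_\ell(2\ell)^{i_\ell+j_\ell}\,i_\ell!\,j_\ell!$. Therefore
\[
\cB=\sum_{j\ge0}\frac1{j!}\sum_{k_1,\dots,k_j\ge1}\langle2^{-m}b\rangle\prod_{i=1}^j\frac{q_{k_i}}{2k_i},
\]
where $b$ is regarded as a function of the positive cycle lengths, with $r=k_1+\dots+k_j$. When $\varepsilon r=0$, Theorem \ref{th:classical}.2 and Proposition \ref{prop:trees} give
\[
\langle2^{-m}b\rangle=\langle2^{-m}\nu([m])\rangle\exp\left(\tfrac12T_\delta\right)=e^{ry}\,e^{(s-t)y/(2t)}\sqrt{\frac{\cA}{1-\theta}}\,.
\]
If $\varepsilon=1$, only the term $j=0$ survives. If $\varepsilon=0$, we write $e^{ry}=\prod e^{k_iy}$, and the sum over $j$ becomes $\exp\left(\sum q_\ell e^{\ell y}/(2\ell)\right)$.
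\end{proof}

To isolate the identity elements, set $p_1=x$ in $\cA$ or $p_1=2x$ in $\cB$, and set every other variable to zero. In the second case $y=\theta=-\mathbf W(-2tx)$ and $T=(y-y^2/2)/t$. This yields Theorems 5.2 and 5.3 of \cite{ABM}.

\subsection{Orbits and score sequences}

Let $a_n$ and $b_n$ be the numbers of orbits of the actions with characters $a$ and $b$. By Burnside's lemma, the substitution $p_\ell=q_\ell=x^\ell$ turns $\cA$ and $\cB$ into $\cA(x)=\sum a_nx^n$ and $\cB(x)=\sum b_nx^n$.

\begin{theorem}\label{th:orbits}
Let $c:=s-t-\varepsilon$ and $x_0:=t^t/(t+1)^{t+1}$. Then
\begin{align}
\log\cA(x)&=\sum_{\substack{n\ge1\\\delta n\text{ even}}}\frac{x^n}{tn^2}\sum_{dk=n}(-1)^{(t(d-1)+\delta)k}\,\varphi(d)\binom{(t+1)k-1}{k},\label{eq:logA}\\
\cB(x)^2&=\cA(x)\sum_{n\ge0}\binom{(t+1)n+c}{n}x^n.\label{eq:square}
\end{align}
The value $\cA(x_0)$ is finite, and as $n\to\infty$,
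\[
b_n\sim\frac{\sqrt{C\,\cA(x_0)}}{\Gamma(1/4)}\cdot\frac{x_0^{-n}}{n^{3/4}},\qquad\text{where }C:=\frac{(1+1/t)^{c+1/2}}{\sqrt2}.
\]
\end{theorem}

For $t=1$ and $\delta=0$, equation \eqref{eq:logA} is the formula for tournament score sequences conjectured by Hanna and proved by Claesson, Dukes, Frankl\'in, and Stef\'ansson \cite{CDFS}.

\begin{proof}
Let $n=dk$. By Proposition \ref{prop:trees}.1, the coefficient of $x^n$ in $T(p^{(d)})$ is $(-1)^{(t(d-1)+\delta)k}$ times
\[
\sum_{m\ge1}\frac{t^{m-1}n^{m-2}}{m!}\sum_{j_1+\dots+j_m=k}\ \prod_{i=1}^m\frac1{dj_i}=\frac1{tn^2}\,[z^k](1-z)^{-tk}.
\]
This proves \eqref{eq:logA}.

Under our substitution, $F:=e^{y/t}$ satisfies $F=1/(1-xF^t)$, that is, $F=1+xF^{t+1}$. We also have $\theta=t(F-1)$ and $\sum q_\ell e^{\ell y}/\ell=y/t$. Theorem \ref{th:gf} becomes
\[
\cB(x)^2=\cA(x)D(x),\qquad D:=\frac{F^{c+1}}{t+1-tF}.
\]
The identity $D(x)=\sum\binom{(t+1)n+c}nx^n$ is \cite[(5.61)]{GKP}. This proves \eqref{eq:square}.

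For the asymptotics, apply singular inversion \cite[Theorem VI.6]{FS} to $u=F-1$, which solves the aperiodic equation $u=x(1+u)^{t+1}$. It shows that $F$ extends analytically to a $\Delta$-domain at $x_0$, in the sense of \cite{FS}, with
\[
t+1-tF\sim\sqrt{2(1+1/t)}\,\sqrt{1-x/x_0}\qquad(x\to x_0).
\]
The equation $F=1+xF^{t+1}$ rules out $F=0$, and it allows $F=1+1/t$ only at $x=x_0$. So $D$ has no zeros or poles in this simply connected domain. Hence $\sqrt D$ is analytic there, and $\sqrt D\sim\sqrt C\,(1-x/x_0)^{-1/4}$. The transfer theorem \cite[Corollary VI.1]{FS} gives
\[
\beta_n:=x_0^n\,[x^n]\sqrt D\sim\frac{\sqrt C}{\Gamma(1/4)}\,n^{-3/4}.
\]

By \eqref{eq:logA} and Stirling's formula, $x_0^n[x^n]\log\cA(x)=O(n^{-5/2})$; the terms with $d\ge2$ are exponentially smaller. The sequences that are $O((n+1)^{-5/2})$ form a Banach algebra under convolution. Exponentiating in this algebra shows that $\cA(x_0)$ is finite and that $\alpha_n:=x_0^n[x^n]\sqrt{\cA(x)}$ is $O(n^{-5/2})$. In the sum $x_0^nb_n=\sum_j\alpha_j\beta_{n-j}$, the terms with $j>n/2$ add up to $O(n^{-9/4})$. By dominated convergence, the remaining terms are asymptotic to $\beta_n\sum_j\alpha_j=\beta_n\sqrt{\cA(x_0)}$.
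\end{proof}

A \Def{score sequence} is the list $d_1\le\dots\le d_N$ of outdegrees of a tournament. By Landau's theorem \cite{Lan}, these are the nondecreasing integer sequences with $d_1+\dots+d_k\ge\binom k2$ for all $k$, with equality for $k=N$. A score sequence is \Def{strong} if the inequality is strict for $0<k<N$, and \Def{self-complementary} if $d_i+d_{N+1-i}=N-1$ for all $i$. Let $S(x)=1+x+x^2+2x^3+4x^4+\cdots$ count all score sequences by length. Let $\SCS(N)$ count the self-complementary ones, and $\SSCS(N)$ those that are also strong.

\begin{corollary}\label{cor:scores}
We have
\[
\Bigl(\sum_{n\ge0}\SCS(2n)x^n\Bigr)^2=S(x)\sum_{n\ge0}\binom{2n-1}nx^n,\qquad
\Bigl(\sum_{n\ge0}\SCS(2n+1)x^n\Bigr)^2=S(x)\sum_{n\ge0}\binom{2n+1}nx^n.
\]
As $N\to\infty$,
\[
\SCS(N)\sim\frac{2^{1/4}\sqrt{S(1/4)}}{\Gamma(1/4)}\cdot\frac{2^N}{N^{3/4}}\qquad\text{and}\qquad\frac{\SSCS(N)}{\SCS(N)}\to\frac1{S(1/4)}.
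\]
\end{corollary}

\begin{proof}
Take $t=1$ and $\delta=0$. Landau's theorem says that $\cA(x)=S(x)$. Let $n=\lfloor N/2\rfloor$. A self-complementary sequence is determined by the numbers $z_i:=\frac{N-1}2-d_i$ for $i\le n$. Landau's conditions become
\[
z_1\ge\dots\ge z_n\ge0,\qquad z_1+\dots+z_k\le\sum_{i=1}^k\left(\tfrac{N+1}2-i\right)\quad(k\le n),
\]
since the conditions for $k>n$ follow by symmetry. These inequalities describe the part of $\Pi_n(N+1-2n,1)$ in a closed fundamental chamber. Thus $\SCS(N)=b_n$, with $(s,\varepsilon)=(1,1)$ for even $N$ and $(s,\varepsilon)=(2,0)$ for odd $N$. Theorem \ref{th:orbits} applies with $(c,C)=(-1,\frac12)$ and $(1,2)$, respectively, and gives the statements about $\SCS$.

Every score sequence splits uniquely into strong ones, so the nonempty strong sequences have generating function $1-1/S(x)$. A self-complementary sequence that is not strong consists of a strong initial part, its complement at the end, and a self-complementary middle part \cite[\S5]{Sto}. For each parity of $N$, the strong self-complementary sequences therefore have generating function $\cB(x)/S(x)=S(x)^{-1/2}\sqrt{D(x)}$. The last paragraph of the previous proof applies equally to $S^{-1/2}$, and gives the limit.
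\end{proof}

Numerically $S(1/4)\approx1.391$ (compare \cite{Kol}). So $\SCS(N)\approx0.387\cdot2^N/N^{3/4}$, and the limiting proportion of strong sequences is about $0.719$. This confirms the conjectures of \cite[\S6]{Sto}, as well as the observation there that over seventy percent appear to be strong. The exponent $3/4$ also occurs in the enumeration of graphic sequences \cite{BDGJS}, where it comes from the persistence of integrated random walks, first studied by Sinai \cite{Sin}.

\section{Effectiveness of the equivariant $H^*$-series}

We return to an arbitrary Weyl group. The polytope $k\Pi(\Phi)$ has its vertices in $k\rho+L$, so Section \ref{sec:ehrhart} applies with $\gamma=k\rho$.

\begin{theorem}\label{th:effective}
Let $\Phi$ be irreducible, let $\Lrt\subseteq L\subseteq\Lwt$, and let $k\ge1$. The following are equivalent for the action of $W$ on $k\Pi(\Phi)$ and $k\rho+L$.
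\begin{enumerate}
\item There is an invariant nondegenerate polynomial.
\item $H^*(z)$ is effective.
\item $H^*(z)$ is a polynomial.
\item Either $k$ is even, or one of the following holds:
\begin{itemize}
\item $\Phi$ is $A_1$, $A_2$, or $G_2$;
\item $\Phi$ is $A_3$ and $L\ne\Lrt$;
\item $\Phi$ is $B_2=C_2$ or $D_4$, and $L=\Lwt$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:stapledon} gives $1\Rightarrow2\Rightarrow3$.

\medskip\noindent$3\Rightarrow4$. Let $k$ be odd. By Theorem \ref{th:uniform} with $\gamma=\rho$, the number of points of $tk\Pi(\Phi)^w$ in $tk\rho+L$ is a polynomial in $t$ plus
\[
\frac{(-1)^t}2\sum_{\Psi:\ \chi_\Psi(1)=0}\vol\left(\Pi(\Psi)^w\right)(kt)^{\dim\Pi(\Psi)^w}.
\]
All these volumes are positive. So each $\Psi$ in the sum forces the generating function to have a pole at $z=-1$ of order greater than $\dim\Pi(\Psi)^w$. The factor $\det(1-zw)$ must cancel this pole. Hence
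\begin{equation}\label{eq:test}
\chi_\Psi(1)=1\quad\text{whenever}\quad\dim\Pi(\Psi)^w\ge\dim\ker(w+1).
\end{equation}

Let $\alpha,\beta$ be orthogonal simple roots. Apply \eqref{eq:test} and Theorem \ref{th:uniform}.2 with $J=\{\alpha\}$ and $K=\{\alpha,\beta\}$. We obtain a vector $\frac12(\alpha+j\beta)\in L$, where $j$ is an integer because $L\subseteq\Lwt$. So $L$ contains $\frac\alpha2$ or $\frac{\alpha+\beta}2$. By symmetry it contains $\frac\beta2$ or $\frac{\alpha+\beta}2$. In every case,
\begin{equation}\label{eq:half}
\tfrac12(\alpha+\beta)\in L.
\end{equation}

Suppose the Dynkin diagram contains a path $\alpha_1,\alpha_2,\alpha_3,\alpha_4$. Then \eqref{eq:half} for $\alpha_1,\alpha_4$ makes both $\langle\alpha_1,\alpha_2^\vee\rangle$ and $\langle\alpha_4,\alpha_3^\vee\rangle$ even. This is impossible, since the diagram has at most one multiple bond. Thus $\Phi$ is $D_4$ or has rank at most $3$.

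In $C_3$, the vector in \eqref{eq:half} is $(\frac12,-\frac12,1)\notin\Lwt$, so this type is excluded. In $A_3$, \eqref{eq:half} gives $L\ne\Lrt$. In $D_4$, the three vectors \eqref{eq:half} represent the three nonzero classes of $\Lwt/\Lrt$, so $L=\Lwt$.

In $B_2$ and $B_3$, let $J=K$ be the subdiagram of type $B_2$. The corresponding $w$ is a quarter turn and has no eigenvalue $-1$. So \eqref{eq:test} and Theorem \ref{th:uniform}.2 give $\rho_J\in L$. This excludes $B_3$, where $\rho_J=(0,\frac32,\frac12)\notin\Lwt$, and it forces $L=\Lwt$ in $B_2$.

\medskip\noindent$4\Rightarrow1$. We use Bertini's theorem face by face, as in \cite[\S7]{Sta11}. Every nonempty face of $k\Pi(\Phi)$ is $W$-conjugate to one of the faces
\[
F_J:=\conv(W_J\,k\rho)=\zeta_J+k\Pi(\Phi_J),\qquad\zeta_J:=k(\rho-\rho_J),\qquad J\subseteq\Delta.
\]
We first check that every $W_J$-invariant polynomial supported on $F_J$ is the restriction of a $W$-invariant one. (This can fail for other polytopes; see the erratum in \cite{Sta23}.) Since $W_J$ permutes $\Phi^+\setminus\Phi_J$, all points of $F_J$ pair positively with these roots. So every $W_J$-orbit in $F_J$ contains a dominant point. A $W$-orbit has only one dominant point, so points of $F_J$ that are $W$-conjugate are $W_J$-conjugate. We can therefore extend the coefficients along $W$-orbits.

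It now suffices to show, for each $J$, that a generic $W_J$-invariant polynomial supported on $F_J$ has no singular zero. After division by a monomial, these polynomials form a linear system on the torus with character lattice $L\cap\spn(J)$. By Bertini's theorem, a generic member can be singular only at base points.

If $k\rho_J\in L$, then $\zeta_J\in k\rho+L$. The system contains the monomial $x^{\zeta_J}$ and has no base points. This settles all even $k$. For odd $k$ and the pairs $(\Phi,L)$ in our list, it settles the following $J$:
\begin{itemize}
\item the empty set and the types $A_2$, $G_2$, $D_4$, where $\rho_J\in\Lrt$;
\item type $B_2$, where $\rho_J=\rho\in\Lwt=L$;
\item types $2A_1$ and $A_3$, where $\rho_J$ is congruent modulo $\Lrt$ to half the sum of the two orthogonal roots of $J$, which lies in $L$.
\end{itemize}

It remains to treat, for odd $k$, the sets $J$ consisting of one root or of the three leaves of $D_4$. In both cases the roots of $J$ are mutually orthogonal, and $\rho_J-\frac\alpha2\in L$ for each $\alpha\in J$. So the points $\zeta_J\pm\frac\alpha2$ lie in $F_J\cap(k\rho+L)$, and the system contains the binomials
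\[
x^{\zeta_J-\alpha/2}\,(1+x^\alpha),\qquad\alpha\in J.
\]
Their common zeros form a finite set, and their differentials do not vanish there. A generic member is therefore nonsingular at every base point.
\end{proof}

\end{document}
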